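\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\KL}{\mathsf{KL}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\atanh}{arctanh}
\DeclareMathOperator{\sign}{sign}

\title[Nearly linear-time posterior sampling]{Nearly Linear-Time Posterior Sampling for $\mathbb Z_2$ Synchronization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the posterior of $\theta\in\{-1,1\}^n$ given $Y=\frac{\lambda}{\sqrt n}\theta\theta^\top+Z$, where $Z$ is a Gaussian Wigner matrix. For every fixed $\lambda\ne1$ we sample it to total-variation error $\eps+e^{-\Omega(n)}$ in $O(n^2\log(n/\eps))$ operations, outside a set of observations of probability $e^{-\Omega(n)}$. For $\lambda>1$ every sampler must read $\Omega(n^2)$ entries. The main step is to show that Glauber dynamics mixes, up to the global sign, in $O(n\log n)$ steps from every start outside a set of exponentially small posterior mass. For large $\lambda$ this exceptional set cannot be removed. We also give a cubic-time sampler at $\lambda=1$, so that the posterior can be sampled in polynomial time at every fixed signal-to-noise ratio. For comparison, the sampler of \cite{Li} has running time $n^{O_\lambda(1)}$ and error $o(1)$ for $\lambda>1$.
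\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

In the $\mathbb Z_2$ synchronization model one observes
\[
Y=\frac{\lambda}{\sqrt n}\theta\theta^\top+\sqrt n\,W .
\]
The signal $\theta$ is uniform on $\{-1,1\}^n$, and $W$ is an independent GOE matrix, whose entries have variance $1/n$ off the diagonal and $2/n$ on it. Weak recovery is possible exactly when $\lambda>1$ \cite{DAM}, and the optimal estimation error is then attained by approximate message passing (AMP) and by the TAP free energy \cite{MV,FMM,CFM}. The posterior is the Ising measure
\[
\mu(x)=\mu_J(x)\propto\exp\bigl(\tfrac12\ip{x}{Jx}\bigr),\qquad J=\frac{\lambda}{\sqrt n}Y=\frac{\lambda^2}{n}\theta\theta^\top+\lambda W .
\]
Li \cite{Li} recently gave a polynomial-time sampler for $\mu$ with vanishing total-variation error for every $\lambda>1$. Its running-time exponent is large and depends on $\lambda$, and its accuracy cannot be prescribed. Our main result is a high-accuracy sampler whose running time is nearly linear in the size of the input. We charge unit cost for arithmetic, elementary functions, and uniform or Gaussian draws.

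\begin{thm}\label{thm:main}
Fix $\lambda>0$ with $\lambda\neq1$. There are constants $c,C>0$ and a randomized algorithm (Algorithm~\ref{alg}) which, given $Y$ and $\eps\in(0,\frac12)$, performs at most $Cn^2\log(n/\eps)$ operations and has the following guarantee. With probability at least $1-Ce^{-cn}$ over $Y$, for every $\eps$ its output law satisfies
\[
\|\widehat\mu_\eps(\cdot\mid Y)-\mu\|_{\TV}\le\eps+Ce^{-cn}.
\]
\end{thm}

The algorithm finds a starting point and runs Glauber dynamics from it. Let $P$ be the Glauber kernel, which resamples a uniformly chosen spin from its conditional law under $\mu$. Let $\nu_x$ be uniform on $\{x,-x\}$.

\begin{thm}\label{thm:glauber}
Fix $\lambda>0$ with $\lambda\ne1$. There are $c,C,\delta>0$ such that, with probability at least $1-Ce^{-cn}$, there is a set $\mathcal G=-\mathcal G$ with $\mu(\mathcal G)\ge1-Ce^{-cn}$ and the following property. For every $x$ within Hamming distance $\delta n$ of $\mathcal G$ and every $k\ge0$,
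\[
\|\nu_xP^k-\mu\|_{\TV}\le C\sqrt n\,e^{-ck/n}+Ce^{-cn}.
\]
\end{thm}

The critical value is treated by a reduction to the critical Sherrington--Kirkpatrick (SK) model. This part relies on the recent preprints \cite{OAIc,DH}; the two theorems above do not.

\begin{thm}\label{thm:critical}
For $\lambda=1$ there is an algorithm that uses two symmetric eigendecompositions and $O(n^3)$ further operations, and satisfies $\E_Y\|\widehat\mu(\cdot\mid Y)-\mu\|_{\TV}\to0$.
\end{thm}

The running time in Theorem~\ref{thm:main} is optimal up to the logarithm, and Theorem~\ref{thm:glauber} does not extend to all starting points.

\begin{prop}\label{prop:lower}
\textup{(a)} For every $\lambda>1$ there is $c>0$ such that any algorithm that adaptively reads at most $cn^2$ entries of $Y$ has $\E_Y\|\widehat\mu(\cdot\mid Y)-\mu\|_{\TV}\to1$.

\textup{(b)} For every sufficiently large $\lambda$ there is $c>0$ such that, with probability tending to one, some $x$ satisfies $\|\nu_xP^k-\mu\|_{\TV}=1-o(1)$ for all $k\le e^{cn}$.
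\end{prop}

Our constants are not uniform as $\lambda\to1$. Unlike the tuning-free version of the sampler in \cite{Li}, Algorithm~\ref{alg} has finitely many $\lambda$-dependent constants built in. We do not prove mixing from a uniform or spectral start for $\lambda>1$, nor nearly linear time at $\lambda=1$.

\subsection{Proof strategy}
Theorem~\ref{thm:glauber} follows from an entropy factorization whose error is charged to the law being tested. Write $\KL_i(\nu\|\mu)=\E_{x\sim\nu}\KL(\nu(\cdot\mid x_{-i})\|\mu(\cdot\mid x_{-i}))$.

\begin{prop}\label{prop:factor}
Fix $\lambda>0$ with $\lambda\ne1$. With probability at least $1-Ce^{-cn}$ there is an even function $\chi:\{-1,1\}^n\to[0,1]$ with $\mu(\chi)\le Ce^{-cn}$ such that every even probability measure $\nu$ satisfies
\[
\KL(\nu\|\mu)\le C\sum_{i=1}^n\KL_i(\nu\|\mu)+Cn\,\nu(\chi).
\]
\end{prop}

We run stochastic localization on one phase of $\mu$, first to build up a strong field and then to remove the interaction. By the entropy-conservation argument of Chen and Eldan \cite{CE}, it suffices to prove that the localized measures are sub-Gaussian with a dimension-free constant, except with exponentially small probability.

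The field is accompanied by a continuous path of stable TAP solutions. Along such a path, the true law of the field has an explicit density with respect to the diffusion driven by the TAP solution. This is a Jarzynski-type identity, as used in \cite{DLSS}. For atypical fields the logarithm of the density can be as large as $\sqrt n$. Our key observation is that it is nevertheless $O(1)$-Lipschitz, up to an additive constant, in the starting field. Coupling two TAP diffusions therefore bounds the ratio of two partition functions, and this is the required sub-Gaussian estimate. Only one branch of TAP solutions enters, so no global information about the TAP landscape is needed.

At $\lambda=1$ the planted and null models are not contiguous. We keep the eigenvectors of $J$ and replace its spectrum by an independent GOE spectrum. The new matrix is contiguous to the GOE, and its Gibbs measure is a warm proposal for $\mu$.

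\subsection{Related sampling results}
For the supercritical posterior, the closest result is \cite{Li}, whose formulation of the TAP and overlap inputs we follow. Montanari and Wu \cite{MW} sample in Wasserstein distance for large $\lambda$, and our starting point is computed by a version of their diffusion sampler. Glauber dynamics is analyzed with strong side information in \cite{BER}, and within a phase for $\lambda$ above a large constant in \cite{PS}. To our knowledge, Theorem~\ref{thm:glauber} is the first mixing result without side information that covers all $\lambda>1$.

For the SK model at $\beta<1$, algorithmic stochastic localization gives Wasserstein \cite{EMS,Cel} and total-variation \cite{LSS} guarantees, and simulated annealing reaches inverse-polynomial accuracy \cite{DHMR,HLY}. The preprints \cite{OAIa,OAIb} prove a spectral gap and cutoff. By contiguity they give $O(n\log n)$ mixing for our model when $\lambda<1$, with probability tending to one; in that range our contribution is the exponential bound on the failure probability. As described in \cite{DHMR}, the proof in \cite{OAIa} also derives exponentially likely covariance bounds from TAP stability, using convexity at every approximate fixed point. Localization with exceptional paths goes back to \cite{HMRW}, and removing the interaction by localization to \cite{EKZ,CE}.

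\section{Overview of the algorithm}\label{s:alg}

Until Section~\ref{ss:critical} we fix $\lambda\ne1$ and take $n$ large. Constants $c,C$ depend on $\lambda$ and on parameters already fixed. An event is \emph{exponentially likely} if it has probability at least $1-Ce^{-cn}$, and holds \emph{w.h.p.} if its probability tends to one. Unlabelled norms are Euclidean or operator norms. Put $K=\lambda^2+3\lambda+1$, so that $I\preceq J+KI\preceq2KI$ on the exponentially likely event $\|W\|\le3$. Define
\[
Q(m)=\frac{\|m\|^2}{n},\quad b(m)=\lambda^2(1-Q(m)),\quad D(m)=\diag(1-m_i^2),
\]
and let $B(m,r)=\{m'\in(-1,1)^n:\|m'-m\|\le r\sqrt n\}$.

\subsection{Stable TAP solutions}
Let $\phi(u)=\frac{1+u}2\log\frac{1+u}2+\frac{1-u}2\log\frac{1-u}2$. For $s\in[0,1]$ set
\[
\Phi_s(m)=\sum_i\phi(m_i)-\frac s2\ip m{Jm}-\frac{s^2\lambda^2n}{4}(1-Q(m))^2 .
\]
The TAP equation for the interaction $sJ$ and the field $y$ is $\nabla\Phi_s(m)=y$, where
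\begin{equation}\label{eq:derivs}
\nabla\Phi_s=\atanh m-sJm+s^2b(m)m,\qquad
\nabla^2\Phi_s=D(m)^{-1}-sJ+s^2b(m)I-\frac{2s^2\lambda^2}{n}mm^\top .
\end{equation}
For $\rho\in(0,1)$, call $m$ \emph{$\rho$-stable} if $\nabla^2\Phi_s\succeq\rho I$ and $b\le1-\rho$ throughout $B(m,\rho)$.

\begin{lem}\label{lem:invert}
Let $\Phi$ be $\sum_i\phi(m_i)$ plus a polynomial, with $\nabla^2\Phi\succeq\rho I$ on $B(m,\rho)$. If $\|y-\nabla\Phi(m)\|\le\rho^2\sqrt n/2$, then $\nabla\Phi(m')=y$ has exactly one solution in $B(m,\rho)$, and $\|m'-m\|\le\|y-\nabla\Phi(m)\|/\rho$. In particular, if $\Phi=\Phi_s$ and $m$ is $\rho$-stable, then $m'$ is $\rho/2$-stable.
\end{lem}
\begin{proof}
Let $m'$ minimize $\Phi-\ip y\cdot$ on the closure of the ball. No coordinate of $m'$ is $\pm1$, since the derivative toward $m$ would then be $-\infty$. Optimality in that direction gives
\[
\rho\|m'-m\|^2\le\ip{\nabla\Phi(m')-\nabla\Phi(m)}{m'-m}\le\ip{y-\nabla\Phi(m)}{m'-m}.
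\]
So $m'$ is interior and solves the equation. Uniqueness follows from strict convexity.
\end{proof}

\subsection{The localization path}
For $\lambda>1$, let $v$ be a unit top eigenvector of $J$ and let $\Omega=\{x:\ip xv>0\}$. Almost surely, $\Omega$ and $-\Omega$ partition the cube. Define $U_L(J,v)=u^L$ by the spectral AMP iteration
\[
z^0=\lambda\sqrt{n(\lambda^2-1)}\,v,\quad u^{-1}=z^0/\lambda^2,\quad u^\ell=\tanh z^\ell,\quad z^{\ell+1}=Ju^\ell-b(u^\ell)u^{\ell-1}.
\]
This map is odd in $v$. For fixed $L$ and bounded $\|J\|$, the map $U_L/\sqrt n$ is Lipschitz in $(J,v)$. For $\lambda<1$, let $\Omega$ be the whole cube, put $U_L=0$, and ignore every condition on $v$ or on the spectral gap. In both cases let $\mu^+=\mu(\cdot\mid\Omega)$.

Fix $T\ge1$ and put $t_*=T+1$. Set
\[
s_t=\min\{1,t_*-t\},\qquad A_t=\begin{cases}I,&t\le T,\\ J+KI,&t>T,\end{cases}\qquad \Lambda_t=\int_0^tA_r\,dr=(1-s_t)J+c_tI,
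\]
where $c_t=\min\{t,T\}+K(t-T)_+$. Draw $x\sim\mu^+$ and an independent Brownian motion $(B_t)$, and observe
\[
y_t=\Lambda_tx+N_t,\qquad N_t=\int_0^tA_r^{1/2}\,dB_r .
\]
By Girsanov's formula, the law of $x$ given $J$ and the path up to time $t$ is
\[
\mu_t(x)=Z_t(y_t)^{-1}\mathbf 1_\Omega(x)\exp\bigl(\tfrac{s_t}2\ip x{Jx}+\ip{y_t}x\bigr),
\]
where $Z_t(y)$ is the normalizing constant. Write $\bar x_t$ for its mean.

A \emph{lift} of a continuous path $(y_t)$ is a continuous path $(m_t)$ with $\nabla\Phi_{s_t}(m_t)=y_t$ and $\nabla^2\Phi_{s_t}(m_t)\succ0$. By the implicit function theorem, a lift is determined by its starting point and is locally a function of $(t,y_t)$ that is smooth in $(s_t,y_t)$. A lift ending at time $t_*$ is \emph{$\rho$-good} if every $m_t$ is $\rho$-stable and $\ip{m_{t_*}}v\ge2\rho\sqrt n$. A lift that stays within $\rho\sqrt n/2$ of a $\rho$-good lift is $\rho/2$-good.

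\begin{lem}\label{lem:path}
For every sufficiently large $T$ there are $\rho>0$ and $L\ge1$ such that the following holds on an exponentially likely event for $J$. We have $\|J\|\le K-1$, the top two eigenvalues of $J$ differ by at least $\rho$, and there is $m_0=m_0(J)\in B(U_L(J,v),\rho/8)$ such that, conditionally on $J$:
\begin{enumerate}
\item[(a)] It is exponentially likely that $(y_t)_{t\le t_*}$ has a $\rho$-good lift starting at $m_0$.
\item[(b)] Uniformly in $t<t_*$, it is exponentially likely that the lift from $m_0$ exists up to time $t$, that $\|\bar x_t-m_t\|\le C$, and that
\begin{equation}\label{eq:subg}
\log\E_{\mu_t}e^{\ip u{x-\bar x_t}}\le C\|u\|^2\qquad\text{for all }u\in\R^n .
\end{equation}
\end{enumerate}
\end{lem}

The lemma is proved in Section~\ref{s:analysis}. At $t=0$ it says that $\mu^+$ has bounded covariance and that the TAP solution is within distance $O(1)$ of its mean.

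\subsection{The sampler}
The constants $T,\rho,L,h,C_0$ below depend only on $\lambda$ and are chosen in Section~\ref{ss:start}.

\begin{algorithm}[H]
\caption{Glauber dynamics from a TAP start}\label{alg}
\begin{algorithmic}[1]
\State If $\lambda>1$, compute $\widehat v$ by $\lceil C_0\log(n/\eps)\rceil$ power iterations of $J+KI$ from a Gaussian vector.
\State Set $\widehat m_0=U_L(J,\widehat v)$ and $\widehat y_0=0$.
\For{$k=0,\dots,T/h-1$}
\State Let $\widehat m_{k+1}$ be within $\sqrt{hn}$ of the minimizer of $\Phi_1-\ip{\widehat y_k}\cdot$ on $B(\widehat m_k,\rho/2)$.
\State Set $\widehat y_{k+1}=\widehat y_k+h\widehat m_{k+1}+\sqrt h\,g_k$, with a fresh $g_k\sim\mathcal N(0,I)$.
\EndFor
\State Multiply $\sign(\widehat y_{T/h})$ by a fair sign, run $\lceil C_0n\log(n/\eps)\rceil$ Glauber steps, and return the result.
\end{algorithmic}
\end{algorithm}

\section{Analysis of the localization path}\label{s:analysis}

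\subsection{Scalar parameters and probabilistic inputs}
Let $G\sim\mathcal N(0,1)$. For $t\ge0$, let $q_t$ be the largest solution of
\[
q=\E\tanh^2\bigl(\gamma+\sqrt\gamma\,G\bigr),\qquad\gamma=\lambda^2q+t,
\]
and let $\gamma_t=\lambda^2q_t+t$. The function $q_t$ is continuous and nondecreasing, $q_0>0$ exactly when $\lambda>1$, and $\lambda^2(1-q_t)<1$; see \cite[Proposition~A.2]{CFM} and \cite[Proposition~3]{Cel}. Let $\pi_\gamma$ be the law of $(\theta_1,\gamma\theta_1+\sqrt\gamma G)$. Until the end of Section~\ref{ss:convex}, write $y_t=t\theta+B_t$ and $\bar\theta_t=\E[\theta\mid J,y_t]$. Limits are in probability. We use the following known facts; see also \cite[Section~3.1]{Li}.

\begin{lem}\label{lem:inputs}
\begin{enumerate}
\item[(i)] \textup{(\cite[Proposition~3, Theorem~2]{Cel}.)} Fix $t>0$. Put $z^0=y_t$, $u^{-1}=0$, $u^\ell=\tanh z^\ell$ and $z^{\ell+1}=Ju^\ell+y_t-b(u^\ell)u^{\ell-1}$. For fixed $\ell$, the empirical law of $(\theta_i,z^\ell_i)$ converges in $W_2$ to $\pi_{\gamma^{(\ell)}}$, where $\gamma^{(\ell)}\to\gamma_t$ as $\ell\to\infty$. Let
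\[
a=\lambda^2(1-q_t),\qquad\Phi^a(m)=\sum_i\phi(m_i)-\tfrac12\ip m{Jm}+\tfrac a2\|m\|^2 .
\]
There is $\kappa>0$ such that, for every large fixed $\ell$, w.h.p. $\nabla^2\Phi^a\succeq\kappa I$ on $B(u^\ell,\kappa)$.
\item[(ii)] \textup{(\cite[Proposition~13]{EKJ}.)} For $t>0$ we have $Q(\bar\theta_t)\to q_t$. For $\lambda>1$ and $x\sim\mu$ we have $|\ip x\theta|/n\to q_0$.
\item[(iii)] \textup{(\cite[Theorem~2.1]{CFM}, together with (ii).)} For $\lambda>1$ there are $\kappa>0$ and $m_*=m_*(J)$ such that w.h.p. $\nabla\Phi_1(m_*)=0$ and $\nabla^2\Phi_1\succeq\kappa I$ on $B(m_*,\kappa)$. Both $Q(m_*)$ and $|\ip{m_*}\theta|/n$ tend to $q_0$.
\item[(iv)] \textup{(\cite{BGN,MV}.)} For $\lambda<1$ the top eigenvalue of $J$ tends to $2\lambda$. For $\lambda>1$ its top gap tends to $(\lambda-1)^2$, and $\ip v\theta^2/n\to1-\lambda^{-2}$. If $v$ is oriented so that $\ip v\theta>0$, then $Q(U_L)$ and $\ip{U_L}\theta/n$ have a common limit, which tends to $q_0$ as $L\to\infty$.
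\end{enumerate}
\end{lem}

Let $t>0$, and let $u\in[-1,1]^n$ be a function of $J$ and $(y_r)_{r\le t}$ such that $Q(u)$ and $\ip u\theta/n$ both tend to $p$. Since $\ip u{\bar\theta_t}$ is the conditional expectation of $\ip u\theta$, part (ii) gives
\begin{equation}\label{eq:anchor}
\|u-\bar\theta_t\|^2/n\to q_t-p .
\end{equation}
We also use Gaussian concentration, the Sudakov--Fernique inequality, and the following consequence of a union bound. For fixed $\eta\in(0,1)$ and an absolute constant $C$, it is exponentially likely that
\begin{equation}\label{eq:sparse}
\max_{|S|\le\eta n}\|W_{SS}\|\le C\sqrt{\eta\log(e/\eta)} .
\end{equation}

\subsection{A uniform resolvent estimate}
For $s\in[0,1]$ and $d\in[0,1]^n$, put $\Delta=\diag(d)$, $D=\Delta^2$, $b=\lambda^2\tr D/n$, and
\begin{gather*}
M=I+s^2bD-s\lambda\Delta W\Delta,\qquad\Gamma=\Delta M^{-1}\Delta,\\
X_1=\tr\Gamma-\tr D,\qquad X_2=\lambda\tr(W\Gamma)-s\lambda^2(\tr D)^2/n .
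\end{gather*}
Call $(s,d)$ \emph{$\kappa$-admissible} if $b\le1-\kappa$ and $M\succeq\kappa I$.

When $d_i^2=1-m_i^2$, the matrix $\Gamma$ is the inverse of $H_0=D^{-1}+s^2bI-s\lambda W$. Suppose that $\|W\|\le3$, $b\le1-\rho$ and $H_0\succeq\rho I$. A convex combination of the last bound with $H_0\succeq D^{-1}-3\lambda I$ gives $H_0\succeq\frac\rho{\rho+3\lambda}D^{-1}$. Hence $(s,d)$ is $\rho/(1+3\lambda)$-admissible.

\begin{lem}\label{lem:resolvent}
Fix $\kappa\in(0,1)$. It is exponentially likely that, for all $\kappa$-admissible $(s,d)$ and $(s,d')$,
\begin{equation}\label{eq:XLip}
|X_j(s,d)-X_j(s,d')|\le C(1+\|d-d'\|),\qquad j=1,2,
\end{equation}
and that $\log\det M(1,d)=\lambda^2(\tr D)^2/(2n)+O(\sqrt n)$ for all $\kappa$-admissible $(1,d)$.
\end{lem}

\begin{proof}
Let $f$ be smooth and compactly supported, with $f(x)=1/x$ near $[\kappa^2/8,2+3\lambda]$. Put $\widetilde\Gamma=\Delta f(M)\Delta$, $F_1=\tr\widetilde\Gamma$ and $F_2=\lambda\tr(W\widetilde\Gamma)$. If $\|W\|\le3$, then $\widetilde\Gamma=\Gamma$ at admissible points.

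\textbf{Step 1: Fluctuations.} Let $\partial_H$ differentiate in $W$, $\partial_h$ in $d$, and $\partial_k$ in $(s,d)$, in the indicated directions. On the convex set $\{\|W\|\le3\}$,
\begin{equation}\label{eq:mixed}
|\partial_H\partial_hF_j|\le C\|H\|_F\|h\|,\qquad|\partial_H\partial_h\partial_kF_j|\le C\|H\|_F\|h\|\,\|k\|_\infty .
\end{equation}
To see this, write $f(M)=\int\widehat f(\xi)e^{i\xi M}d\xi$ and apply Duhamel's formula. Each derivative is an integral, of bounded total mass, of traces of matrix products. In each product $H$ occurs once. The direction $h$ also occurs once, through $\diag(h)$ or through a derivative of $b$ times a bounded matrix. We have $|\partial_hb|\le C\|h\|/\sqrt n$ and $|\partial_k\partial_hb|\le C\|h\|\|k\|_\infty/\sqrt n$, so this factor has Frobenius norm $O(\|h\|)$. The remaining factors are bounded in operator norm, and $k$ contributes $O(\|k\|_\infty)$. Cauchy--Schwarz gives \eqref{eq:mixed}.

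Let $\Pi$ be the Frobenius projection onto $\{\|W\|\le3\}$. For $\|h\|\le1$, consider the centered process
\[
\Xi(s,d,h)=\partial_hF_j(s,d,\Pi W)-\E\,\partial_hF_j(s,d,\Pi W).
\]
By \eqref{eq:mixed} and Gaussian concentration, its increments are sub-Gaussian at scale $Cn^{-1/2}\varrho$, where $\varrho=\|(s,d)-(s',d')\|_\infty+\|h-h'\|$. The index set is covered by $(C/r)^{2n+1}$ balls of $\varrho$-radius $r$, and $\Xi=0$ at $h=0$. Dudley's bound gives $\E\sup|\Xi|\le C$. The supremum is $C$-Lipschitz in $W$, so it is exponentially likely to be at most a constant. Thus it is exponentially likely that $F_j-\E F_j(\cdot,\cdot,\Pi W)$ is $C$-Lipschitz in $d$ on $[0,1]^n$, for all $s$ simultaneously. Removing $\Pi$ changes the expectation by $o(1)$.

\textbf{Step 2: Means.} Fix $d$ with $b\le1-\kappa$. Compare $\ip w{Ww}$ with $2\|w\|\ip gw/\sqrt n$, where $g\sim\mathcal N(0,I)$. The Sudakov--Fernique inequality gives
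\[
\E\lambda_{\max}(I-M)\le\E\max_{0\le r\le1}\bigl(2r\lambda\|\Delta g\|/\sqrt n-r^2b\bigr)\le1-(1-\sqrt b)^2+Cn^{-1/2}.
\]
Since $(1-\sqrt b)^2\ge\kappa^2/4$, for each $(s,d)$ it is exponentially likely that the spectrum of $M$ lies in $[\kappa^2/8,2+3\lambda]$. On this event
\[
\widetilde\Gamma=\Gamma=D+D(s\lambda W-s^2bI)\Gamma,\qquad\partial_H\Gamma=s\lambda\Gamma H\Gamma .
\]
Off this event all quantities are polynomially bounded in $n$ and $\|W\|$. For $V\in\{I,D\}$, Gaussian integration by parts therefore yields
\begin{equation}\label{eq:stein}
\lambda\E\tr(VW\widetilde\Gamma)=\frac{s\lambda^2}n\E\bigl[\tr\widetilde\Gamma\,\tr(V\widetilde\Gamma)\bigr]+O(1).
\end{equation}
The Gaussian Poincar\'e inequality bounds the variance of $\tr(V\widetilde\Gamma)$ by $C$. With $x(s)=\E\tr\widetilde\Gamma-\tr D$, the last two displays give
\[
x(s)\Bigl(1-\frac{s^2\lambda^2}n\E\tr(D\widetilde\Gamma)\Bigr)=O(1).
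\]
Since $\tr(D\Gamma)\le\tr\Gamma$, the bracket is at least $\kappa-\lambda^2|x(s)|/n-o(1)$. Hence $|x(s)|\le\kappa n/(2\lambda^2)$ implies $|x(s)|\le C$. As $x$ is continuous and $x(0)=0$, we have $|x(s)|\le C$ for all $s$. Now \eqref{eq:stein} with $V=I$ gives $\E F_2=s\lambda^2(\tr D)^2/n+O(1)$. Together with Step~1, this proves \eqref{eq:XLip}.

\textbf{Step 3: The determinant.} Taking $d'=0$ in \eqref{eq:XLip} gives $|X_j|\le C\sqrt n$. If $(1,d)$ is admissible, then so is every $(s,d)$, because $M(s,d)=sM(1,d)+(1-s)(I-sbD)$. It remains to integrate
\[
\partial_s\log\det M=2sb\tr\Gamma-\lambda\tr(W\Gamma)=s\lambda^2(\tr D)^2/n+O(\sqrt n).\qedhere
\]
\end{proof}

\subsection{Local convexity at a fixed time}\label{ss:convex}
Compared with the functional $\Phi^a$ in Lemma~\ref{lem:inputs}(i), the Hessian of $\Phi_1$ has an additional negative rank-one term. We control it by adapting the Kac--Rice and Sudakov--Fernique method of \cite{CFM}.

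\begin{lem}\label{lem:fixed}
For each $t\ge0$ there are $\rho_t>0$ and a random vector $m^{(t)}$ which is w.h.p. a $\rho_t$-stable solution of $\nabla\Phi_1(m)=y_t$. For fixed $t,t'\ge0$,
\begin{equation}\label{eq:glue}
\|m^{(t)}-m^{(t')}\|^2/n\to|q_t-q_{t'}| .
\end{equation}
If $v$ is oriented by $\ip v\theta>0$, then for each $r>0$ and all large fixed $L$, w.h.p. $m^{(0)}\in B(U_L,r)$.
\end{lem}

\begin{proof}
For $t=0$ and $\lambda>1$, take $m^{(0)}=\pm m_*$, with the sign chosen so that $\ip{m^{(0)}}\theta>0$. For $t=0$ and $\lambda<1$, take $m^{(0)}=0$; by \eqref{eq:derivs}, the Hessian on $B(0,\rho)$ is at least $(1-\lambda)^2-3\lambda^2\rho^2-o(1)$. Now fix $t>0$, and abbreviate $y=y_t$, $q=q_t$ and $\gamma=\gamma_t$. Recall that $a<1$.

\textbf{Step 1: Reduction.} By \eqref{eq:anchor}, the iterates $u^\ell$ approach $\bar\theta_t$ in the normalized norm as $n\to\infty$ and then $\ell\to\infty$. In the same sense the recursion gives $z^{\ell+1}-z^\ell\to0$, and hence $\nabla\Phi^a(u^\ell)-y\to0$. Let $\mathcal T$ be the set of $z\in\R^n$ for which the empirical law of $(\theta_i,z_i)$ is within $W_2$-distance $\delta$ of $\pi_\gamma$. By Lemmas~\ref{lem:invert} and~\ref{lem:inputs}(i), for every $\delta>0$ there is w.h.p. a point $m=\tanh z\in B(\bar\theta_t,\delta)$ with
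\begin{equation}\label{eq:ams}
z\in\mathcal T,\qquad z-Jm+am=y,\qquad\nabla^2\Phi^a(m)\succeq\kappa I .
\end{equation}
We will find $\rho>0$ such that, for all small $\delta$, w.h.p. every solution of \eqref{eq:ams} is $\rho$-stable. Since $\|\nabla\Phi_1(m)-y\|\le C\delta\sqrt n$, Lemma~\ref{lem:invert} then gives a $\rho/2$-stable solution $m^{(t)}$ with $\|m^{(t)}-\bar\theta_t\|=o_\bbP(\sqrt n)$.

This also implies the remaining assertions. For \eqref{eq:glue} with $0<t<t'$, apply \eqref{eq:anchor} at time $t'$ to $u=\bar\theta_t$, whose overlap with $\theta$ tends to $q_t$ by comparison with $u^\ell$. The orientations of $m^{(0)}$ and $U_L$ can w.h.p. be read off from their inner products with $y_{t'}$. So \eqref{eq:anchor} applies to these two vectors as well. This gives \eqref{eq:glue} for $t=0$ and, on letting $t'\downarrow0$, the last assertion.

\textbf{Step 2: Change of variables.} Condition on $\theta$. In Steps 2 and 3, $o(1)$ denotes a quantity that vanishes, uniformly in $z\in\mathcal T$, as $n\to\infty$ and then $\delta,\rho\to0$. Write $y=t\theta+\sqrt t\,g$. The equation in \eqref{eq:ams} becomes
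\begin{equation}\label{eq:cond}
\lambda Wm+\sqrt t\,g=\xi,\qquad\xi:=z+am-\bigl(t+\lambda^2\ip\theta m/n\bigr)\theta .
\end{equation}
For fixed $z$, the left side is a centered Gaussian vector with covariance $\Sigma=\gamma'I+\lambda^2mm^\top/n$, where $\gamma'=t+\lambda^2Q(m)$. Put $\zeta=z-\gamma\theta$. On $\mathcal T$ we have $\ip\zeta m/n=\gamma(1-q)+o(1)$, and therefore
\begin{equation}\label{eq:xi}
\xi=\zeta+am+o(1)\sqrt n,\qquad\Sigma^{-1}\xi=\zeta/\gamma+o(1)\sqrt n,
\end{equation}
with errors measured in norm. So the $\mathcal N(0,\Sigma)$ density at $\xi$ equals the $\mathcal N(\gamma\theta,\gamma I)$ density at $z$ times $\exp(-n\lambda^2(1-q)^2/2+o(1)n)$.

The map $z\mapsto z-J\tanh z+a\tanh z$ has Jacobian $\det(I+aD-\Delta J\Delta)$, where $D=D(m)=\Delta^2$. Under \eqref{eq:ams} this matrix is positive definite, and it is dominated by $M(1,d)+o(1)I$. The pair $(1,d)$ is admissible with a constant independent of $\delta$. On the event of Lemma~\ref{lem:resolvent}, the Jacobian is thus at most $\exp(n\lambda^2(1-q)^2/2+o(1)n)$. The two exponential factors cancel. By the area formula, the expected number of unstable solutions of \eqref{eq:ams} on that event is at most
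\[
e^{o(1)n}\sup_{z\in\mathcal T}\bbP\bigl(m\text{ is not $\rho$-stable}\mid\eqref{eq:cond}\bigr).
\]
The condition $b\le1-\rho$ holds on $B(m,\rho)$ for small $\delta,\rho$. Let
\[
S=\sup\bigl\{-\ip u{\nabla^2\Phi_1(m')u}:\|u\|=1,\ m'\in B(m,\rho)\bigr\}.
\]
This is Lipschitz in $W$, and Gaussian conditioning only decreases the covariance of $W$. By concentration, it suffices to prove that the conditional mean of $S$ is at most $-c+o(1)$, with $c$ independent of $\delta$ and $\rho$.

\textbf{Step 3: The conditional Hessian.} For a unit vector $u$, put
\[
\alpha=\frac{\ip um}{\sqrt n},\quad\tau=\frac{\ip u\theta}{\sqrt n},\quad\beta=\frac{\ip uz}{\sqrt n},\quad\omega=\frac{\lambda\alpha}{\sqrt{\gamma'}},\quad\bar\omega=\sqrt{1-\omega^2}.
\]
Given \eqref{eq:cond}, the process $\lambda\ip u{Wu}$ has mean
\[
2\lambda^2\alpha\ip u{\Sigma^{-1}\xi}/\sqrt n=2\lambda^2\alpha(\beta/\gamma-\tau)+o(1),
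\]
by \eqref{eq:xi}. With $r=\ip u{u'}$ and $\sigma=\gamma'/(\gamma'+\lambda^2Q(m))\le1$, its covariance is
\[
\frac{\lambda^2}n\bigl(2r^2-4\omega\omega'r+4\sigma\omega^2\omega'^2\bigr).
\]
Compare its centered part with $2\lambda n^{-1/2}(\bar\omega\ip{g'}u+\omega^2g'')$, where $g'\in\R^n$ and $g''\in\R$ are independent standard Gaussians. The increment variance of the latter exceeds that of the former by
\[
\frac{4\lambda^2}n\Bigl(1+r^2-2r(\omega\omega'+\bar\omega\bar\omega')+(1-\sigma)(\omega^2-\omega'^2)^2\Bigr)\ge0 .
\]
So Sudakov--Fernique applies, and the $g''$ term contributes $o(1)$.

Let $\Delta'=D(m')^{1/2}$ and $w=\Delta'^{-1}u$, so that $\|w\|\ge1$. Let $\psi_1,\dots,\psi_4$ be the vectors $g'$, $\theta-m$, $m$ and $z$, each multiplied by $\Delta'/\sqrt n$. Then $\ip{\psi_2}w=\tau-\alpha$, $\ip{\psi_3}w=\alpha$ and $\ip{\psi_4}w=\beta$. Up to $o(1)$, the terms of $-\ip u{\nabla^2\Phi_1(m')u}$ that do not involve $W$ equal $\lambda^2\tau^2+2\lambda^2\alpha^2-a-\|w\|^2$. Writing $a=a\bar\omega^2+a\lambda^2\alpha^2/\gamma+o(1)$, we find
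\begin{equation}\label{eq:SF}
\E[S\mid\eqref{eq:cond}]\le\E\sup_{u,m'}\bigl\{2\lambda\bar\omega\ip{\psi_1}w-a\bar\omega^2-\ip w{\mathcal Qw}\bigr\}+o(1),
\end{equation}
where
\[
\mathcal Q=I-\lambda^2\psi_2\psi_2^\top-\lambda^2(1-a/\gamma)\psi_3\psi_3^\top-\frac{\lambda^2}\gamma(\psi_3\psi_4^\top+\psi_4\psi_3^\top).
\]

The squared coordinates of $g'$ and $z$ are uniformly integrable, and $\|D(m')-D(m)\|_F\le2\rho\sqrt n$. Hence, w.h.p. and uniformly in $m'$, the Gram matrix of the $\psi_j$ is within $o(1)$ of its value under $\pi_\gamma$. Put $p=\E\tanh^4(\gamma+\sqrt\gamma G)$ and $e=1-3q+2p$. Under $\pi_\gamma$ we have $\E[\theta_1\mid z_1]=\tanh z_1$. This identity and Gaussian integration by parts show that, in the limit, $\psi_1$ and $\psi_2$ are orthogonal to each other and to $\psi_3,\psi_4$, and
\begin{gather*}
\|\psi_1\|^2=1-q,\qquad\|\psi_2\|^2=1-2q+p,\\
\|\psi_3\|^2=q-p,\qquad\ip{\psi_3}{\psi_4}=\gamma e,\qquad\|\psi_4\|^2=\gamma(1-q)-\gamma^2e .
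\end{gather*}
Since $p\le q$, we have $\lambda^2e\le\lambda^2(1-2q+p)\le a<1$. So the limiting $\mathcal Q$ is positive in the direction $\psi_2$. On the span of $\psi_3,\psi_4$, its determinant is
\[
(1-\lambda^2e)^2-\lambda^2(1-a/\gamma)\|\psi_3\|^2-\frac{\lambda^4}{\gamma^2}\|\psi_3\|^2\|\psi_4\|^2=(1-\lambda^2e)\bigl(1-\lambda^2(1-2q+p)\bigr)>0 .
\]
The perturbation of $I$ on this plane is indefinite, so one eigenvalue is at least one and both are positive. Thus $\mathcal Q\succeq cI$.

Split $w=w_1+w_2$ into components parallel and orthogonal to $\psi_1$. The expression in braces in \eqref{eq:SF} is at most
\[
-(\|w_1\|-\sqrt a\,\bar\omega)^2-c\|w_2\|^2+o(1)\|w\|^2\le-c'\|w\|^2\le-c',
\]
because $\sqrt a\,\bar\omega\le\sqrt a<1\le\|w\|$. It is always at most $C(1+\|g'\|/\sqrt n)$, so the exceptional event for $g'$ contributes $o(1)$.
\end{proof}

\subsection{Stability along the whole path}

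\begin{proof}[Proof of Lemma~\ref{lem:path}, except for part (b)]
A sample from $\mu^+$ has the same joint law with $J$ as $\sign(\ip\theta v)\theta$. All our constructions are odd, so we may take $x=\theta$ and orient $v$ by $\ip v\theta>0$.

\textbf{Step 1: The interval $[T,t_*]$.} Fix a small $\eta>0$. For $m\in B(\theta,\eta)$, the set $S=\{i:|m_i-\theta_i|>\sqrt\eta\}$ has at most $\eta n$ elements, and $(1-m_i^2)^{-1}\ge1/(2\sqrt\eta)$ off $S$. The matrix $E=sJ+2s^2\lambda^2mm^\top/n$ has norm at most $K'=K+2\lambda^2$. By \eqref{eq:sparse}, $\|E_{SS}\|\le1/4$ if $\eta$ is small. Therefore
\[
\ip u{Eu}\le\tfrac12\|u_S\|^2+(4K'^2+K')\|u_{S^c}\|^2 .
\]
For a small $\eta=\eta(\lambda)$, it is thus exponentially likely that $\nabla^2\Phi_s\succeq I/2$ and $b\le1/2$ on $B(\theta,\eta)$ for all $s$. When $\lambda>1$, we also require $\eta\le\frac14\sqrt{1-\lambda^{-2}}$.

It is exponentially likely that $\|y_t-T\theta\|\le C\sqrt{Tn}$ on $[T,t_*]$, with $C$ independent of $T$. By \eqref{eq:derivs}, every solution of $\nabla\Phi_{s_t}(m)=y_t$ then has $\|\atanh m-T\theta\|\le C\sqrt{Tn}$, and so $\|m-\theta\|\le C\sqrt{n/T}$. For large $T$, all solutions lie in $B(\theta,\eta/2)$. A solution exists, by minimizing over the cube. Hence it is unique, continuous in $t$ and $\eta/2$-stable. It extends any lift on $[0,T]$, and the extension has $\ip{m_{t_*}}v\ge\eta\sqrt n$ provided that
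\begin{equation}\label{eq:vtheta}
\ip\theta v\ge\tfrac12\sqrt{(1-\lambda^{-2})n}.
\end{equation}

\textbf{Step 2: The interval $[0,T]$, with high probability.} Around each $t\in[0,T]$ choose a relatively open interval $I_t$ so short that $|q_{t'}-q_t|\le\rho_t^2/4$ on $I_t$ and, w.h.p., $\sup_{t'\in I_t}\|y_{t'}-y_t\|\le\rho_t^2\sqrt n/2$. Lemma~\ref{lem:invert} gives a $\rho_t/2$-stable lift over $I_t$ inside $B(m^{(t)},\rho_t)$. For each fixed $t'\in I_t$, this lift w.h.p. passes through $m^{(t')}$, by \eqref{eq:glue} and uniqueness in that ball. Take a finite subcover, and switch between consecutive lifts at fixed times in the overlaps. For some $\rho'>0$, we obtain w.h.p. a $\rho'$-stable lift on $[0,T]$ that starts at $m^{(0)}$. Fix a positive $\rho\le\min\{\rho'/4,\eta/2,(\lambda-1)^2/4\}$, and choose $L$ so that w.h.p. $m^{(0)}\in B(U_L,\rho/16)$.

\textbf{Step 3: Exponential probability.} Condition on $\theta$. Let $\mathcal E$ be the set of $(W,B)$ for which the conclusions of Step~2 hold, $\|W\|\le5/2$, and the top gap of $J$ and $\ip\theta v$ are at least three quarters of their typical values. It has probability at least $1/2$. Fix $\delta>0$. By Borell's isoperimetric inequality, it is exponentially likely that some $(W',B')\in\mathcal E$ satisfies
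\[
\|W-W'\|_F\le\delta,\qquad\sup_{t\le T}\|B_t-B'_t\|\le\delta\sqrt n .
\]
This perturbation changes $\nabla^2\Phi_1$ by $O(\delta)$, and changes $\nabla\Phi_1$ and $y_t$ by $O(\delta\sqrt n)$. It changes $v$ by $O(\delta)$, by the Davis--Kahan theorem, and hence changes $U_L$ by $O(\delta\sqrt n)$. If $\delta$ is small, Lemma~\ref{lem:invert} gives a $\rho'/4$-stable lift for $(W,B)$ that starts in $B(U_L,\rho/8)$. The bound \eqref{eq:vtheta} and the gap bound also persist. Step~1 extends this lift to a $\rho$-good one.

There is at most one $\rho$-stable zero of $\nabla\Phi_1$ in $B(U_L,\rho/8)$, so the starting point is a function of $J$. Markov's inequality gives the statement conditional on $J$.
\end{proof}

\subsection{From stable lifts to sub-Gaussian bounds}
For a lift at time $t$, write $H=\nabla^2\Phi_{s_t}(m)$ and $D=D(m)$, and define
\[
e_t(m)=\begin{cases}\tr H^{-1}-\tr D,&t\le T,\\ \tr(JH^{-1})-s_t\lambda^2(\tr D)^2/n+K(\tr H^{-1}-\tr D),&t>T.\end{cases}
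\]
Suppose that $m$ is $\rho/4$-stable. The matrix $H_0-H$ is positive semidefinite of rank at most two. So the associated pair $(s_t,d)$ is admissible, and $H^{-1}-\Gamma$ has rank at most two and bounded norm. Hence $e_t$ is within $O(1)$ of $X_1$ for $t\le T$, and of $X_2+KX_1$ for $t>T$. Moreover, $d_i=\operatorname{sech}(\atanh m_i)$ is a $1$-Lipschitz function of $\atanh m_i$. By \eqref{eq:derivs} and Lemma~\ref{lem:resolvent}, it is exponentially likely that, for all $t$ and all $\rho/4$-stable $m,m'$,
\begin{equation}\label{eq:eLip}
|e_t(m)-e_t(m')|\le C\bigl(1+\|m-m'\|+\|\nabla\Phi_{s_t}(m)-\nabla\Phi_{s_t}(m')\|\bigr).
\end{equation}
This is a property of $J$ alone. Let $\bbP_y$ denote the law of the localization path on $[t_0,t_*]$, given $J$ and $y_{t_0}=y$.

\begin{lem}\label{lem:key}
Fix $\rho,c_1>0$, and let $J$ satisfy $\|J\|\le K-1$ and \eqref{eq:eLip}. Let $t_0<t_*$ and $\nabla\Phi_{s_{t_0}}(m)=y$. Suppose that, with $\bbP_y$-probability at least $1-e^{-c_1n}$, the path has a $\rho$-good lift starting at $m$. Then
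\begin{equation}\label{eq:key}
\log\frac{Z_{t_0}(y+u)}{Z_{t_0}(y)}-\ip um\le C(1+\|u\|^2)\qquad\text{for all }u\in\R^n .
\end{equation}
\end{lem}

\begin{proof}
The left side is at most $2\sqrt n\|u\|$. We may therefore assume $\|u\|\le c\sqrt n$, with $c$ as small as we wish.

\textbf{Step 1: A density identity.} Let $\mathbb W_y$ be the law of the driftless path $y+N_t-N_{t_0}$. Since $\Lambda_{t_*}-\Lambda_{t_0}=s_{t_0}J+(c_{t_*}-c_{t_0})I$, Girsanov's formula gives
\begin{equation}\label{eq:density}
\frac{d\bbP_y}{d\mathbb W_y}=\frac{e^{-(c_{t_*}-c_{t_0})n/2}}{Z_{t_0}(y)}\sum_{x\in\Omega}e^{\ip x{y_{t_*}}} .
\end{equation}
Lift the path from $m$ until the first time $\tau$ at which the least eigenvalue of the Hessian falls to $\rho/8$; set $\tau=\infty$ if this never happens. The lift exists up to $\min\{\tau,t_*\}$ by compactness, since $\atanh m_t$ stays bounded along a bounded path. Put $\Psi_t=\ip{y_t}{m_t}-\Phi_{s_t}(m_t)$. As a local function of $(t,y_t)$, it has gradient $m_t$, Hessian $H^{-1}$ and time derivative $-\partial_t\Phi_{s_t}(m_t)$. It\^o's formula and the identity $\|m_t\|^2+\tr D=n$ give
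\[
d\bigl(\Psi_t-c_tn/2\bigr)=\ip{m_t}{dy_t}-\tfrac12\ip{m_t}{A_tm_t}\,dt+\tfrac12e_t(m_t)\,dt .
\]
At the final time $m_{t_*}=\tanh y_{t_*}$. The sum in \eqref{eq:density} therefore equals $e^{\Psi_{t_*}}p_\Omega$, where $p_\Omega$ is the mass of $\Omega$ under the product measure with mean $m_{t_*}$.

For a continuous path $w$ with $w_{t_0}=0$, define the \emph{TAP flow} by
\[
y_t=y+\int_{t_0}^tA_rm_r\mathbf 1_{\{r<\tau\}}\,dr+w_t .
\]
The lift is locally Lipschitz in the field, so this equation has a unique, nonanticipating solution. Write $\widehat\E_y$ for expectation when $w_t=N_t-N_{t_0}$. The drift is bounded. Hence, on $\{\tau=\infty\}$, the law of the flow has density $\exp(\int\ip{m_t}{dy_t}-\frac12\int\ip{m_t}{A_tm_t}dt)$ with respect to $\mathbb W_y$. With $V(y)=Z_{t_0}(y)e^{-\Psi_{t_0}}$, we conclude that every event $\mathcal A\subset\{\tau=\infty\}$ satisfies
\begin{equation}\label{eq:FK}
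V(y)\,\bbP_y(\mathcal A)=\widehat\E_y\Bigl[\mathbf 1_{\mathcal A}\,p_\Omega\exp\Bigl(\frac12\int_{t_0}^{t_*}e_t(m_t)\,dt\Bigr)\Bigr].
\end{equation}
The same identity holds at $y+u$, with lifts started from the solution $m'$ near $m$ given by Lemma~\ref{lem:invert}.

\textbf{Step 2: Shifting the true path.} Under $\bbP_{y+u}$, the law of $x$ has density at most $e^{2\sqrt n\|u\|}$ relative to its law under $\bbP_y$. Given $x$, the two paths differ by the constant $u$. So, with $\bbP_{y+u}$-probability at least $1-e^{2\sqrt n\|u\|-c_1n}\ge1/2$, the path minus $u$ has a $\rho$-good lift from $m$. By Lemma~\ref{lem:invert}, the path itself then has a $\rho/2$-good lift from $m'$. Call this last event $\mathcal A'$. Thus $\bbP_{y+u}(\mathcal A')\ge1/2$.

\textbf{Step 3: Coupling the flows.} Drive the flow $(y_t,m_t)$ from $y$ and the flow $(y'_t,m'_t)$ from $y+u$ by the same $w$. Suppose that the second flow lies in $\mathcal A'$. As long as $m_t\in B(m'_t,\rho/4)$, the time $\tau$ is not reached, and
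\[
\|m_t-m_t'\|\le\frac2\rho\|y_t-y_t'\|,\qquad\|y_t-y'_t\|\le\|u\|+2K\int_{t_0}^t\|m_r-m'_r\|\,dr .
\]
Gr\"onwall's inequality bounds both distances by $C\|u\|<\rho\sqrt n/4$. By continuity, these bounds hold up to $t_*$. The first flow is therefore $\rho/4$-good, and Chebyshev's inequality for $\ip xv$ gives $p_\Omega\ge1/2$ for it. By \eqref{eq:eLip}, the integrals of $e_t$ along the two flows differ by at most $C(1+\|u\|)$. Apply \eqref{eq:FK} at $y+u$ with $\mathcal A'$, and at $y$ with $\{\tau=\infty\}$. This gives
\[
\tfrac12V(y+u)\le2e^{C(1+\|u\|)}V(y).
\]
Finally, convexity of $\Phi_{s_{t_0}}$ on $B(m,\rho)$ shows that $\Psi_{t_0}$ increases by at most $\ip u{m'}\le\ip um+\|u\|^2/\rho$ when $y$ is replaced by $y+u$. This proves \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:path}(b)]
By part (a) and Markov's inequality, it is exponentially likely that the conditional probability of a $\rho$-good lift, given the path up to time $t$, is at least $1-e^{-c_1n}$. The lift then exists up to time $t$, and Lemma~\ref{lem:key} applies to $(t,y_t,m_t)$.

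The left side of \eqref{eq:key} is $\log\E_{\mu_t}e^{\ip u{x-m_t}}$. Jensen's inequality with $\|u\|=1$ gives $\|\bar x_t-m_t\|\le C$, and \eqref{eq:subg} follows for $\|u\|\ge1$. For $0<\|u\|<1$, let $X=\ip u{x-\bar x_t}/\|u\|$. Then $\E X=0$ and $\E e^{2|X|}\le C$, so $\E e^{\|u\|X}\le1+\|u\|^2\E[X^2e^{|X|}]\le1+C\|u\|^2$.
\end{proof}

\section{Completion of the proof}

\subsection{Entropy factorization and Glauber dynamics}

\begin{proof}[Proof of Proposition~\ref{prop:factor}]
Fix $T$ and $J$ as in Lemma~\ref{lem:path}. For $x\in\Omega$, let $\chi(x)$ be the probability that \eqref{eq:subg} fails at a uniformly random time, when the path is driven by $x$. Extend $\chi$ evenly if $\lambda>1$, and symmetrize it if $\lambda<1$. By Lemma~\ref{lem:path}(b), $\mu(\chi)\le Ce^{-cn}$.

Drive the path by a sample from $\nu(\cdot\mid\Omega)$. Let $\nu_t$ be the resulting posterior and $\bar x^\nu_t$ its mean. Put $k(t)=\E\KL(\nu_t\|\mu_t)$, so that $k(0)=\KL(\nu\|\mu)$ by evenness. By the chain rule, $k(0)-k(t)$ is the relative entropy between the two laws of the path up to time $t$. Their drifts are $A_r\bar x^\nu_r$ and $A_r\bar x_r$, so
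\[
k(0)-k(t)=\frac12\int_0^t\E\|A_r^{1/2}(\bar x^\nu_r-\bar x_r)\|^2\,dr .
\]
When \eqref{eq:subg} holds, the variational formula for entropy gives $\|\bar x^\nu_r-\bar x_r\|^2\le C\KL(\nu_r\|\mu_r)$. Otherwise this squared distance is at most $4n$. Gr\"onwall's inequality yields
\[
\KL(\nu\|\mu)\le Ck(t_*)+Cn\,\nu(\chi).
\]

Now drive the path $y$ by a sample from $\nu$ itself. By symmetry, $k(t_*)$ is the expected relative entropy of the posteriors under $\nu$ and $\mu$, given both $y$ and the phase containing $x$. Dropping the phase can only increase it, by the chain rule. The measure $\mu(\cdot\mid y)$ is a product measure, since $s_{t_*}=0$. Tensorization therefore gives
\[
k(t_*)\le\E\KL\bigl(\nu(\cdot\mid y)\|\mu(\cdot\mid y)\bigr)\le\sum_i\E\KL\bigl(\nu(\cdot\mid x_{-i},y)\|\mu(\cdot\mid x_{-i},y)\bigr)\le\sum_i\KL_i(\nu\|\mu).
\]
The last step is again the chain rule, as the channel from $x$ to $y$ is the same under both laws.
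\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:glauber}]
Resampling site $i$ lowers the relative entropy by exactly $\KL_i(\nu\|\mu)$. Convexity and Proposition~\ref{prop:factor} give, for even $\nu$,
\[
\KL(\nu P\|\mu)\le(1-c/n)\KL(\nu\|\mu)+\nu(\chi).
\]
The kernel $P$ preserves evenness, and $\KL(\nu_x\|\mu)\le Cn$. With $g=\sum_{j\le n^3}P^j\chi$, iteration gives
\[
\KL(\nu_xP^k\|\mu)\le Cne^{-ck/n}+g(x),\qquad k\le n^3 .
\]
By stationarity, $\mu(g)\le e^{-2c_2n}$ for some $c_2>0$. So the even set $\mathcal B=\{g>e^{-c_2n}\}$ has mass at most $e^{-c_2n}$. For $x\notin\mathcal B$, Pinsker's inequality gives the asserted bound for $k\le n^3$. Monotonicity of the total-variation distance extends it to all $k$.

Let $\mathcal G$ consist of the points at Hamming distance more than $\delta n$ from $\mathcal B$. A Hamming ball of radius $\delta n$ has at most $e^{\delta\log(e/\delta)n}$ points, each with mass at most $e^{2K\sqrt\delta n}$ times that of its center. Hence $\mu(\mathcal G^c)\le e^{-c_2n/2}$ for small $\delta$.
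\end{proof}

\subsection{The starting point}\label{ss:start}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\delta$ from Theorem~\ref{thm:glauber}. Apply Lemma~\ref{lem:path} again, now with a large $T\ge9/\delta$, to obtain $\rho$ and $L$. Condition on $J$ in the intersection of the two exponentially likely events.

With probability at least $1-\eps/2$, the normalized Gaussian vector has inner product at least $c\eps/\sqrt n$ with $v$ in absolute value. By the gap bound and the Lipschitz property of $U_L$, for large $C_0$ we then have $\widehat m_0\in B(\pm m_0,\rho/4)$. By symmetry, assume that the sign is $+$.

Let $x\sim\mu^+$, with localization path $(y_t)$. On $[0,T]$ we have $y_t=\int_0^t\bar x_r\,dr+\widetilde B_t$, where the innovation process $\widetilde B$ is a standard Brownian motion. Couple the algorithm to this path by $\sqrt h\,g_k=\widetilde B_{(k+1)h}-\widetilde B_{kh}$. For fixed $h\le1$, it is exponentially likely that $x\in\mathcal G$, that the lift is $\rho$-good, and that
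\[
\int_0^T\|\bar x_t-m_t\|\,dt\le\sqrt{hn},\qquad\max_k\sup_{0\le r\le h}\|y_{kh+r}-y_{kh}\|\le3\sqrt{hn},\qquad\|y_T-Tx\|\le2\sqrt{Tn}.
\]
The first bound follows from Lemma~\ref{lem:path}(b) and Markov's inequality, applied to the measure of the set of exceptional times. For small $h$, stability and continuity also give $\|m_{kh+r}-m_{kh}\|\le3\sqrt{hn}/\rho$.

Let $E_k=\|\widehat y_k-y_{kh}\|$. Suppose inductively that $\widehat m_k\in B(m_{kh},\rho/4)$ and $E_k\le\rho^2\sqrt n/8$. Then $B(\widehat m_k,\rho/2)\subset B(m_{kh},\rho)$. By Lemma~\ref{lem:invert}, the minimizer $m'$ in line~4 is a critical point lying in $B(\widehat m_k,3\rho/8)$, and $\|m'-m_{kh}\|\le E_k/\rho$. Consequently
\begin{gather*}
\|\widehat m_{k+1}-m_{(k+1)h}\|\le E_k/\rho+C\sqrt{hn},\\
E_{k+1}\le(1+h/\rho)E_k+Ch\sqrt{hn}+\int_{kh}^{(k+1)h}\|\bar x_t-m_t\|\,dt .
\end{gather*}
This gives $E_k\le C\sqrt{hn}$ with $C$ independent of $h$. A small $h$ with $T/h$ an integer closes the induction and ensures $E_{T/h}\le\sqrt n$.

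Thus $\|\widehat y_{T/h}-Tx\|\le3\sqrt{Tn}$. The vector $\sign(\widehat y_{T/h})$ therefore differs from $x$ in at most $9n/T\le\delta n$ coordinates. For large $C_0$, Theorem~\ref{thm:glauber} bounds the total error by $\eps+Ce^{-cn}$.

It remains to implement line~4. Intersect the ball with $[-1+\xi,1-\xi]^n$ for a small constant $\xi$. The point $(1-\xi)m'$ is feasible, and its objective value exceeds the optimum by at most $Cn\xi\log(1/\xi)$. On this convex set the gradient has norm at most $C\sqrt n\log(1/\xi)$. So $j$ steps of averaged projected gradient descent add an error of at most $Cn\log(1/\xi)/\sqrt j$ \cite[Theorem~3.2]{Bub}. By strong convexity, suitable constants $\xi$ and $j$ achieve distance $\sqrt{hn}$ from $m'$. A projection is a one-dimensional search along a piecewise linear path, and costs $O(n\log n)$. We always stop after $j$ steps, and keep $\widehat m_k$ if the feasible set is empty.

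Lines 2--6 thus cost $O(n^2)$. A power iteration costs $O(n^2)$ and a Glauber step costs $O(n)$, which gives the stated running time.
\end{proof}

\subsection{The critical point}\label{ss:critical}
Let $\lambda=1$. Write $J=O\diag(a)O^\top$, with $a_1\ge\dots\ge a_n$ and independent fair signs on the columns of $O$. The algorithm draws the spectrum $a'$ of an independent GOE matrix and forms
\[
J'=O\diag(a')O^\top .
\]
It then runs $\lceil\log^2n\rceil$ independence Metropolis steps with target $\mu_J$ and proposal $\mu_{J'}$, starting from a proposal. Each proposal is generated by $\lceil n^{7/4}\rceil$ Glauber steps for $\mu_{J'}$. The acceptance ratio involves only $\ip x{(J-J')x}$. Apart from the two eigendecompositions, the cost is $O(n^3)$.

Let $\sigma_a$ be the law on the sphere of radius $\sqrt n$ with density $S(a)^{-1}\exp(\frac12\sum_ka_k\xi_k^2)$ relative to the uniform probability measure. Put $X(J)=S(a)^{-1}2^{-n}\sum_xe^{\ip x{Jx}/2}$. We use the following results.
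\begin{enumerate}
\item[(C1)] For a GOE matrix $W$, the worst-start mixing time of Glauber dynamics for $\mu_W$ is $n^{5/3+o(1)}$ steps, in probability \cite{OAIc}.
\item[(C2)] For a GOE matrix $W$, $\E(X(W)-1)^2=O(n^{-1/3})$ \cite[Section~1.2]{DH}.
\item[(C3)] For $C\le s\le n^{1/10}$, the number of GOE eigenvalues above $2-sn^{-2/3}$ has mean $\frac2{3\pi}s^{3/2}+O(1)$ and variance $O(\log s)$ \cite[Proposition~6.5]{LS}. W.h.p. every GOE eigenvalue is within $n^{-2/3+1/100}$ of its classical location \cite{EYY}. The top eigenvalues of $W$ and of $W+\theta\theta^\top/n$ are $2+O_\bbP(n^{-2/3})$ \cite{BV}.
\item[(C4)] If the target-to-proposal density ratio exceeds $M\ge1$ with target probability $\delta$, then $t$ independence Metropolis steps have error at most $2\delta+e^{-t(1-\delta)/M}$ \cite[Lemma~2.1]{Li}.
\end{enumerate}

\begin{lem}\label{lem:sphere}
If $\xi\sim\sigma_a$ given $(a,a')$, then $\frac{d\sigma_a}{d\sigma_{a'}}(\xi)=O_\bbP(1)$.
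\end{lem}

\begin{proof}
Let $\bar a_k$ be the point above which the semicircle law has mass $k/n$, so that $2-\bar a_k\asymp(k/n)^{2/3}$. We first show that
\begin{equation}\label{eq:rigid}
\max_kn^{2/3}k^{-1/10}\bigl(|a_k-\bar a_k|+|a_k'-\bar a_k|\bigr)=O_\bbP(1).
\end{equation}
Consider a GOE spectrum. For $k\ge n^{1/10}$, use the second part of (C3). For smaller $k$, apply Chebyshev's inequality to the counting function at the points $\bar a_{k_j}$, where $k_j=\lceil j^{5/3}\rceil\le n^{1/8}$ and $j$ exceeds a constant. A deviation larger than $Rk_j^{2/5}$ has probability $O(R^{-2}j^{-4/3}\log j)$, which is summable. Also $k_{j+1}-k_j=O(k_j^{2/5})$. By monotonicity, the counting function at $\bar a_k$ is $k+O_\bbP(1)k^{2/5}$, uniformly in $k\le2n^{1/10}$. Together with tightness of the top eigenvalue, this bounds the eigenvalue errors by $O_\bbP(1)n^{-2/3}k^{1/15}$. The spectrum $a$ interlaces that of $W$, and its top entry is controlled by (C3). This proves \eqref{eq:rigid}.

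Condition on spectra for which the maximum in \eqref{eq:rigid} is at most $R_0$. Put $z=2+Rn^{-2/3}$, with $R$ large in terms of $R_0$. Both $z-a_k$ and $z-a_k'$ are comparable to $n^{-2/3}(R+k^{2/3})$. The Stieltjes transform of the semicircle law at $z$ is $1-\sqrt{z-2}+O(z-2)$. With $r_k=(a_k-a'_k)/(z-a_k)$, summation of \eqref{eq:rigid} gives
\begin{equation}\label{eq:sums}
\sum_{k\ge3}\frac1{z-a_k}=n-(\sqrt R+O(1))n^{2/3},\qquad\sum_k\frac1{(z-a_k)^2}=O(n^{4/3}),\qquad\sum_kr_k^2=O(1),
\end{equation}
uniformly in large $R$. The first two bounds also hold for $a'$. Fix such an $R$; constants may now depend on it.

Let $g_a$ be the density of independent $\mathcal N(0,(z-a_k)^{-1})$ coordinates, and let $p_a$ be the density of $\|\xi\|^2$ under $g_a$. Then $\sigma_a$ is $g_a$ conditioned on $\|\xi\|^2=n$, and
\[
\frac{d\sigma_a}{d\sigma_{a'}}(\xi)=\frac{g_a(\xi)}{g_{a'}(\xi)}\cdot\frac{p_{a'}(n)}{p_a(n)}.
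\]
Split $\|\xi\|^2=U+V$ with $U=\xi_1^2+\xi_2^2$. Under $g_a$, the density of $U$ is at most $Cn^{-2/3}$ everywhere and at least $cn^{-2/3}$ on $[0,2\sqrt Rn^{2/3}]$. By \eqref{eq:sums} and Chebyshev's inequality, $n-V$ lies in this interval with probability at least $1/2$. Hence $p_a(n)\asymp n^{-2/3}$, and likewise $p_{a'}(n)\asymp n^{-2/3}$. It follows that the law of $(\xi_k)_{k\ge3}$ under $\sigma_a$ has bounded density with respect to its law under $g_a$. Finally,
\[
2\log\frac{g_a}{g_{a'}}(\xi)=\sum_k\bigl[r_k(z-a_k)\xi_k^2-\log(1+r_k)\bigr].
\]
The terms with $k\ge3$ have total mean and variance $O(\sum_kr_k^2)=O(1)$ under $g_a$, so their sum is tight under $\sigma_a$. The first two terms are $O(1+n^{-2/3}U)$, and $U=n-V=O_\bbP(n^{2/3})$ under $\sigma_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
Under a reference law $\bbP_0$, let $\theta$ be uniform, $O$ Haar, and $a,a'$ GOE spectra, all independent. The actual law $\bbP$ and an auxiliary law $\mathbb Q$ are given by
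\[
\frac{d\bbP}{d\bbP_0}=e^{\ip\theta{J\theta}/2-n/4},\qquad\frac{d\mathbb Q}{d\bbP_0}=\frac{S(a)}{S(a')}\,e^{\ip\theta{J'\theta}/2-n/4}.
\]
Under $\bbP$, the vector $\xi=O^\top\theta$ has law $\sigma_a$ given $(a,a')$. The ratio $w=d\bbP/d\mathbb Q$ equals $(d\sigma_a/d\sigma_{a'})(\xi)$. By Lemma~\ref{lem:sphere}, $w$ is tight under $\bbP$, so $\bbP$ is contiguous to $\mathbb Q$.

Under $\mathbb Q$, the matrix $J'$ has density $X(J')$ with respect to the GOE. By (C2), its law is within $o(1)$ of the GOE in total variation. Therefore, under $\bbP$, we have $X(J')\to1$ and (C1) holds for $J'$. In particular, all the proposals can w.h.p. be coupled with exact independent samples from $\mu_{J'}$.

Finally,
\[
\frac{\mu_J(\theta)}{\mu_{J'}(\theta)}=w\,\frac{X(J')}{X(J)},\qquad\E_\bbP\frac1{X(J)}=\E_{\bbP_0}\bigl[S(a)e^{-n/4}\bigr]=1 .
\]
So this ratio is tight under $\bbP$. Given $(J,J')$, the signal $\theta$ has law $\mu_J$. Hence $\E\,\mu_J(\mu_J/\mu_{J'}>\log n)\to0$, and (C4) with $M=\log n$ completes the proof.
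\end{proof}

\appendix
\section{Lower bounds}

\begin{proof}[Proof of Proposition~\ref{prop:lower}(a)]
Let $x\sim\mu$ be conditionally independent of $\theta$ given $J$. The pairs $(J,x)$ and $(J,\theta)$ have the same law, so $\ip x{Jx}/n\to\lambda^2$. By Lemma~\ref{lem:inputs}(ii), $\ip x{Wx}/n\to\lambda(1-q_0^2)>0$.

Let $\widehat x$ be the output of the algorithm. Condition on $\theta$ and on the algorithm's randomness, so that a query reveals one entry of $W$. For each fixed sign vector, the contribution of the queried entries to its quadratic form is a martingale with Gaussian increments and total variance at most $4cn$. By a union bound, w.h.p. all $2^n$ of these contributions are at most $3\sqrt c\,n$. Given the queries, the unread entries contribute to $\ip{\widehat x}{W\widehat x}$ a centered Gaussian of variance at most $2n$.

If $3\sqrt c<\lambda(1-q_0^2)$, the laws of $(J,\theta,x)$ and $(J,\theta,\widehat x)$ are therefore asymptotically singular. Their total-variation distance equals $\E_Y\|\widehat\mu-\mu\|_{\TV}$.
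\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}(b)]
We adapt Sellke's bottleneck argument \cite{Sel}. By \cite{DGZ}, as stated in \cite[Section~2]{Sel}, there is an absolute $\gamma>0$ with the following property. For each $\delta>0$, w.h.p. some $x$ has $x_i(Wx)_i\ge\gamma$ for all but $\delta n$ indices. Choose $x$ as a function of $W$, so that $\ip x\theta=o_\bbP(n)$.

Put $r=\gamma/(4\lambda)$. By \eqref{eq:sparse}, flipping any $\lfloor rn\rfloor$ coordinates of $x$ changes $\frac12\ip x{Jx}$ by at most
\[
n\Bigl(-2\lambda\bigl[\gamma(r-\delta)-3\sqrt\delta\bigr]+C\lambda r\sqrt{r\log(e/r)}+2\lambda^2r^2+o(1)\Bigr)\le-\lambda\gamma rn,
\]
when $\lambda$ is large and $\delta$ is small. The Hamming sphere $\mathcal S$ of this radius has at most $e^{r\log(e/r)n}$ points, and $\lambda\gamma\ge2\log(e/r)$ for large $\lambda$. Reversibility gives
\[
P^k(x,\mathcal S)\le\mu(\mathcal S)/\mu(x)\le e^{-\lambda\gamma rn/2}\qquad\text{for every }k.
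\]
The chain therefore stays inside the sphere for $e^{cn}$ steps, with probability $1-o(1)$. Every point inside has normalized overlap at most $2r+o(1)<q_0$ with $\pm\theta$. By Lemma~\ref{lem:inputs}(ii), this ball and its negative have posterior mass $o_\bbP(1)$.
\end{proof}

\subsection*{Statement on AI usage}
This manuscript was written by an AI system and has not been independently refereed.

\end{document}
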